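\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\subjclass[2020]{Primary 46E35. Secondary 26A33, 26A45, 26D10.}

\title[The range of validity of the BBM formula]{The range of validity of the Bourgain-Brezis-Mironescu formula in irregular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Bourgain-Brezis-Mironescu formula to hold in an arbitrary open set, for a class of seminorms that includes the Gagliardo seminorm, its truncations and its geodesic version. We show that the geodesic formula can fail even when the limit exists and is finite, which answers a question of Brezis. For every $n\ge2$ and $1\le p<\infty$, we also find the optimal modulus of continuity of the boundary for each of these formulas.
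\end{abstract}

\keywords{Fractional Sobolev spaces, Gagliardo seminorm, geodesic distance, irregular domains.}

\maketitle

\section{Introduction}

Let $n\ge 2$ and $1\le p<\infty$. Bourgain, Brezis and Mironescu \cite{BBM}, and D\'avila \cite{Da} for $p=1$, proved that if $\Omega\subset\R^n$ is a smooth bounded domain and $f\in L^p(\Omega)$, then
\begin{equation}\label{BBM}
\lim_{s\nearrow1}(1-s)\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\,dx=K\|\nabla f\|_p^p,
\end{equation}
where $K=\frac1p\int_{\mathbb S^{n-1}}|\sigma_n|^p\,d\sigma$. Throughout, $\|\nabla f\|_1$ is the total variation of $f$ in $\Omega$, and $\|\nabla f\|_p=\infty$ if $p>1$ and $f\notin W^{1,p}(\Omega)$. For Sobolev functions the formula persists in extension domains \cite{BMR}, but it fails in a slit disk.

Two modifications of \eqref{BBM} for irregular domains concern us here. Brezis \cite[Open problem 1]{B} proposed to replace $|x-y|$ by the geodesic distance $\delta(x,y)$ of a bounded domain $\Omega$. He asked whether a finite upper limit then implies that $f\in W^{1,p}(\Omega)$, and whether it implies that the limit is $K\|\nabla f\|_p^p$. Leoni and Spector \cite{LS} answered the first question in the affirmative. The second is recorded as open in \cite{DD}, and we know of no later answer.

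Drelichman and Dur\'an \cite{DD} instead restricted the integral to $|x-y|<\tau d(x)$, where $d(x)=\dist(x,\partial\Omega)$ and $0<\tau<1$. They proved the resulting formula in every bounded domain for $p>1$. Their theorem has been extended to unbounded sets, to $W^{1,1}$ and to mixed exponents by Mohanta \cite{Mo}, to $\tau=1$ and to differential forms by Kangasniemi \cite{K}, and to $BV$ functions and general mollifiers by Li and Wang \cite{LW}. In all of these results, $x$ and $y$ interact only if the segment $[x,y]$ lies in $\Omega$.

We determine what happens when the other pairs are allowed to interact. Given an open set $\Omega$, call a measurable function $\rho:\Omega\times\Omega\to[0,\infty]$ \emph{admissible} if $\rho(x,y)\ge|x-y|$ and, for some $\tau_0\in(0,1]$, equality holds whenever $|x-y|<\tau_0d(x)$. We put
$$
E_s(f)=(1-s)\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{\rho(x,y)^{n+sp}}\,dy\,dx
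$$
and ask whether
\begin{equation}\label{F}
\lim_{s\nearrow1}E_s(f)=K\|\nabla f\|_p^p\qquad\text{for every }f\in L^p(\Omega).
\end{equation}
The main examples are $\delta$ and, for $0<\tau\le\infty$, the function $\rho_\tau$ that equals $|x-y|$ if $|x-y|<\tau d(x)$ and $\infty$ otherwise. Thus $\rho_\infty$ gives \eqref{BBM}, and $\rho_\tau$ with $\tau<1$ gives the formula of \cite{DD}.

We say that two measurable sets $A,B\subset\Omega$ are \emph{separated} if some $u\in W^{1,p}(\Omega)$ equals $1$ a.e.\ on one of them and $0$ a.e.\ on the other.

\begin{theorem}\label{teo1}
Let $\Omega\subset\R^n$ be any open set, $1\le p<\infty$, and let $\rho$ be admissible. Then \eqref{F} holds if and only if both of the following conditions hold:
\begin{enumerate}
\item[(i)] $\limsup_{s\nearrow1}E_s(f)<\infty$ for every $f\in W^{1,p}(\Omega)$;
\item[(ii)] $\lim_{s\nearrow1}(1-s)\int_A\int_B\rho(x,y)^{-n-sp}\,dy\,dx=0$ for all separated sets $A,B$.
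\end{enumerate}
They hold in particular if $\rho(x,y)=\infty$ whenever $[x,y]\not\subset\Omega$.
\end{theorem}

The last assertion contains the theorem of \cite{DD}. Our second result answers the remaining question of Brezis in the negative.

\begin{theorem}\label{teo2}
For every $n\ge2$ there is a bounded domain $\Omega\subset\R^n$, which is a Jordan domain if $n=2$, with the following property for $\rho=\delta$. Given $1\le p<\infty$ and $K\le\alpha\le\beta<\infty$, there is $f\in W^{1,p}(\Omega)$ such that
$$
\|\nabla f\|_p=1,\qquad\liminf_{s\nearrow1}E_s(f)=\alpha,\qquad\limsup_{s\nearrow1}E_s(f)=\beta.
$$
\end{theorem}

The restriction $\alpha\ge K$ is necessary, by Lemma \ref{visible} below.

It remains to decide how much regularity of the boundary is needed. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, and vanish only at $0$. A bounded domain is \emph{of class $C^\omega$} if, near each boundary point and in suitable orthonormal coordinates, it coincides with a set $\{x_n<\varphi(x')\}$, where $|\varphi(x')-\varphi(y')|\le C\omega(|x'-y'|)$.

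\begin{theorem}\label{teo3}
Let $1\le p<\infty$, and let $\rho$ and $\Phi$ be as in one of the following cases:
\begin{enumerate}
\item[(a)] $n\ge2$, $\rho=\rho_\tau$ with $1<\tau\le\infty$, and $\Phi(t)=t\,|\log t|^{\frac1p}$;
\item[(b)] $n\ge3$, $p>1$, $\rho=\delta$, and $\Phi(t)=t\,|\log t|^{\frac1p+\frac1{n-2}}$;
\item[(c)] $n\ge3$, $p=1$, $\rho=\delta$, and $\Phi(t)=t\,|\log t|^{1+\frac1{n-2}}/\log|\log t|$.
\end{enumerate}
If $\omega(t)=O(\Phi(t))$ as $t\to0$, then \eqref{F} holds in every bounded domain of class $C^\omega$. Otherwise, there are a bounded domain $\Omega$ of class $C^\omega$ and $f\in W^{1,p}(\Omega)$ such that
\begin{equation}\label{bad}
K\|\nabla f\|_p^p<\limsup_{s\nearrow1}E_s(f)<\infty.
\end{equation}
If $n=2$ and $\rho=\delta$, then \eqref{F} holds in every bounded domain with continuous boundary.
\end{theorem}

\begin{remark}
Case {\rm(a)} with $\tau=\infty$ gives the optimal modulus for the original formula \eqref{BBM}. It also shows that the truncated formula fails for every $\tau>1$, even in domains that are H\"older of every order less than one.

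Mishra and Mohanta \cite{MM} observed that an exterior cusp, which is not an extension domain, satisfies the inequality that accompanies \eqref{BBM}. They also state \cite[Theorem 1.1]{MM} that, for $p>1$ and under the measure density condition, \eqref{BBM} implies the extension property. Case {\rm(a)} provides a counterexample to this implication; see Remark \ref{cusp}.
\end{remark}

\begin{remark}
Condition {\rm(ii)} cannot be omitted from Theorem \ref{teo1}. Let $\Omega$ be a slit disk, $p=1$ and $\rho=\rho_\infty$. Every $f\in W^{1,1}(\Omega)$ has bounded variation in the whole disk, so {\rm(i)} holds, but the limit also counts the jump of $f$ across the slit.

For $p=1$, the proof of the theorem and the coarea formula show that {\rm(i)} amounts to the isoperimetric inequality $E_s(1_A)\le C(\operatorname{Per}(A;\Omega)+|A|)$ for $s$ near $1$. For $p>1$ we do not have a reformulation of {\rm(i)} in terms of sets.
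\end{remark}

The difficulty in Theorem \ref{teo1} is that no convenient dense class of functions is available. We use instead the oscillating functions $e^{if/\varepsilon}$, an idea borrowed from the domination principle for energy measures of Dirichlet forms \cite{Mos}. Theorem \ref{teo2} rests on a domain of the classical ``rooms and passages'' type (see \cite{Ma}). The logarithms in Theorem \ref{teo3} appear because the factor $1-s$ can absorb a loss of order $k$ at the scale $2^{-k}$, provided that the losses at different scales are summable after division by $k$. Section 2 collects the tools, and Sections 3--5 contain the proofs.

\section{Preliminary results}

From now on $\frac12\le s<1$. We write $E_s=V_s+R_s$, where $V_s$ is the contribution of the \emph{visible} pairs, those with $[x,y]\subset\Omega$, and $R_s$ is the contribution of the others. Forms of the type $V_s$ were studied in \cite{KW}. We also set
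$$
\mathcal R(f)=\limsup_{s\nearrow1}R_s(f)^{1/p}.
$$
Each of $E_s^{1/p}$, $R_s^{1/p}$ and $\mathcal R$ is a seminorm with values in $[0,\infty]$.

Since $\rho(x,y)\ge|x-y|$, for every $\eta>0$ we have
\begin{equation}\label{tail}
(1-s)\iint_{\rho\ge\eta}\frac{|f(x)-f(y)|^p}{\rho(x,y)^{n+sp}}\,dy\,dx\le C_\eta(1-s)\|f\|_p^p.
\end{equation}
A pair that is not visible satisfies $|x-y|\ge\max\{d(x),d(y)\}$. Hence $\mathcal R(f)=0$ if $f\in L^p(\Omega)$ has compact support in $\Omega$. For the same reason, if $\Omega$ is bounded and $f$ is Lipschitz for the Euclidean distance, then
\begin{equation}\label{lip}
R_s(f)\le C_f\int_\Omega\big((\operatorname{diam}\Omega)^{(1-s)p}-d(x)^{(1-s)p}\big)\,dx,
\end{equation}
which is bounded and tends to $0$ as $s\nearrow1$.

The first lemma is a variant of the results of \cite{DD,Mo,K,LW}. Its lower bound uses the mollification argument found in \cite{B}.

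\begin{lemma}\label{visible}
For $f\in L^p(\Omega)$ we have $V_s(f)\le K\|\nabla f\|_p^p+C(1-s)\|f\|_p^p$ and
$$
\lim_{s\nearrow1}V_s(f)=K\|\nabla f\|_p^p.
$$
\end{lemma}

\begin{proof}
Let $\Omega_\xi=\{x:[x,x+\xi]\subset\Omega\}$. For smooth $f$, integration along segments gives
\begin{equation}\label{seg}
\int_{\Omega_\xi}|f(x+\xi)-f(x)|^p\,dx\le\int_\Omega|\nabla f\cdot\xi|^p\,dx.
\end{equation}
Multiply by $(1-s)|\xi|^{-n-sp}$, integrate over $|\xi|<1$, and use \eqref{tail} for $|\xi|\ge1$. This proves the upper bound for smooth $f$. It extends to all $f$ by Fatou's lemma and the Meyers-Serrin theorem or, for $p=1$, strict approximation by smooth functions \cite[Theorem 3.9]{AFP}.

Now let $\Omega'\Subset\Omega$ be open, let $0<\varepsilon<a<\frac12\dist(\Omega',\partial\Omega)$, and let $f_\varepsilon$ be a mollification at scale $\varepsilon$ of $f$ extended by zero. For $|\xi|<\tau_0a$, Jensen's inequality gives
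$$
\int_{\Omega'}|f_\varepsilon(x+\xi)-f_\varepsilon(x)|^p\,dx\le\int_{\Omega'+B(0,\varepsilon)}|f(x+\xi)-f(x)|^p\,dx.
$$
The pairs on the right are visible and satisfy $\rho=|\xi|$. Integrating in $\xi$ and using Taylor's formula for $f_\varepsilon$, we get $\liminf_{s\nearrow1}V_s(f)\ge K\int_{\Omega'}|\nabla f_\varepsilon|^p$. We let $\varepsilon\to0$ and $\Omega'\nearrow\Omega$, and conclude by lower semicontinuity.
\end{proof}

Consequently, \eqref{F} is equivalent to $\mathcal R(f)=0$ for all $f\in L^p(\Omega)$ with $\|\nabla f\|_p<\infty$.

\begin{lemma}\label{BV}
Suppose that, for some $C$ and $s_0<1$,
\begin{equation}\label{unif}
E_s(f)\le C\|f\|_{W^{1,p}(\Omega)}^p\qquad\text{for all }f\in W^{1,p}(\Omega),\ s_0\le s<1.
\end{equation}
If $\mathcal R$ vanishes on a dense subset of $W^{1,p}(\Omega)$, then \eqref{F} holds.
\end{lemma}

\begin{proof}
By \eqref{unif}, $\mathcal R$ is continuous on $W^{1,p}(\Omega)$, so it vanishes there. This settles the case $p>1$.

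Let $p=1$. By strict approximation and Fatou's lemma, $\mathcal R(f)\le C\|f\|_{BV}$ on $BV(\Omega)$. Given $f\in BV(\Omega)$, take a locally finite partition of unity $\psi_j\in C_c^\infty(\Omega)$ and put $w_j=\psi_jf-\eta_j*(\psi_jf)$. Choose the mollifiers $\eta_j$ so concentrated that the supports of the $w_j$ are compact and locally finite in $\Omega$, and
$$
\|w_j\|_1+\|f\nabla\psi_j-\eta_j*(f\nabla\psi_j)\|_1\le2^{-j}.
$$
Then $\|w_j\|_{BV}\le2^{-j}+2\int\psi_j\,d|Df|$, so $w=\sum w_j$ converges in $BV(\Omega)$. Since $\mathcal R(w_j)=0$, we get $\mathcal R(w)=0$. The function $f-w$ is smooth and has bounded variation, so it lies in $W^{1,1}(\Omega)$. Hence $\mathcal R(f)=0$.
\end{proof}

In a bounded domain with continuous boundary, the restrictions of $C_c^\infty(\R^n)$ functions are dense in $W^{1,p}(\Omega)$ \cite[\S1.1.6]{Ma}. This leads to an alternative.

\begin{lemma}\label{alt}
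Let $\Omega$ be a bounded domain with continuous boundary. If \eqref{unif} holds with $s_0=\frac12$ for all $f\in C_c^\infty(\R^n)$, then it holds for all $f\in W^{1,p}(\Omega)$, and \eqref{F} is true. Otherwise, some $f\in W^{1,p}(\Omega)$ satisfies \eqref{bad}.
\end{lemma}

\begin{proof}
The first assertion follows from density, Fatou's lemma, \eqref{lip} and Lemma \ref{BV}.

In the opposite case, Lemma \ref{visible} and \eqref{lip} provide Lipschitz functions $v_j$ with $\sup_sR_s(v_j)=1$ and $\|v_j\|_{W^{1,p}}\to0$. Fix $\sigma<1$ and let $\sigma'=\frac{1+\sigma}2$. For $s\le\sigma$ and $0<\eta<1$, splitting the integral at $\rho=\eta$ gives
$$
R_s(v_j)\le\frac{\eta^{(\sigma'-\sigma)p}}{1-\sigma'}R_{\sigma'}(v_j)+C_\eta\|v_j\|_p^p.
$$
Thus $\sup_{s\le\sigma}R_s(v_j)\to0$ as $j\to\infty$. On the other hand, $R_s(v_j)\to0$ as $s\nearrow1$ for each $j$. Passing to a subsequence, we find $\frac12=\sigma_1<\sigma_2<\dots\to1$ such that
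$$
\|v_j\|_{W^{1,p}}\le4^{-j},\qquad R_s(v_j)^{1/p}\le4^{-j}\quad\text{for }s\notin[\sigma_j,\sigma_{j+1}).
$$
Then $f=\sum v_j$ satisfies $|R_s(f)^{1/p}-R_s(v_j)^{1/p}|\le\frac13$ on $[\sigma_j,\sigma_{j+1})$. So $\frac23\le\mathcal R(f)\le\frac43$, and \eqref{bad} follows from Lemma \ref{visible}.
\end{proof}

The next lemma is a chaining estimate, which we will apply to horizontal sections of a domain.

\begin{lemma}\label{chain}
Let $U\subset\R^N$ be open, $D(z)=\dist(z,\R^N\setminus U)$, $t\in2^{\mathbb Z}$ and $r\ge0$. Let $P$ be a measurable set of pairs $(x,y)$, each joined by a curve of length less than $t$ in $U\cap\{D\ge r\}$. Then, for $u\in C^1(U)$,
$$
\iint_P|u(x)-u(y)|^p\,dy\,dx\le Ct^{N+p}\int_{U\cap\{D\ge r/C\}}\max\Big\{1,\frac tD\Big\}^{N-1}|\nabla u|^p,
$$
where $C$ depends only on $N$ and $p$.
\end{lemma}

\begin{proof}
Take the Whitney decomposition of $U$ \cite[Chapter VI]{S} and subdivide the cubes of side larger than $t$ into cubes of side $t$. If $U=\R^N$, use the grid of side $t$. The enlarged cubes $Q^*=\frac98Q$ lie in $U$ and have bounded overlap. On each $Q^*$ the values of $D$ are comparable, and $\ell(Q)\approx\min\{t,D\}$.

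Let $\gamma$ be a curve as in the statement, joining $x$ to $y$. There are distinct cubes $Q_1\ni x,\dots,Q_m\ni y$, all meeting $\gamma$, such that consecutive cubes intersect. Each $Q_i^*$ contains either $x$ or a piece of $\gamma$ of length at least $\ell(Q_i)/16$. Hence $\sum\ell(Q_i)\le Ct$. Moreover, $Q_i^*\subset W:=U\cap\{D\ge r/C\}$. By the inequalities of Poincar\'e and H\"older, the averages of $u$ satisfy
\begin{align*}
|u_{Q_1^*}-u_{Q_m^*}|^p&\le Ct^{p-1}\sum_i\ell(Q_i)^{1-N}\int_{Q_i^*}|\nabla u|^p\\
&\le Ct^{p-1}\int_{W\cap B(x,Ct)}\min\{t,D\}^{1-N}|\nabla u|^p.
\end{align*}
Integration over $|x-y|<t$ gives the required bound for this term. For a.e.\ $x$, the cube $Q_1$ is the only one containing $x$. By Poincar\'e's inequality again, the integral over $P$ of $|u(x)-u_{Q_1^*}|^p$ is at most $Ct^{N+p}\int_W|\nabla u|^p$. The same holds for $|u(y)-u_{Q_m^*}|^p$.
\end{proof}

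Finally, for case (c) of Theorem \ref{teo3} we need two interlaced trees.

\begin{lemma}\label{trees}
There are sets $T_j\subset[0,2^j-1]^2$, $j\ge0$, made of all the points of $\mathbb Z^2$ in this square and some of the unit edges between them, with the following properties. Put $T_j^*=(2^j-\frac12)(1,1)-T_j$.
\begin{enumerate}
\item Any two vertices of $T_j$ are joined in $T_j$ by a path of length at most $2^{j+2}$, and likewise for $T_j^*$.
\item For $v\in\{0,2^j\}^2$ we have $T_j+v\subset T_{j+1}$ and $T_j^*+v\subset T_{j+1}^*$.
\item $\dist(T_j,T_j^*)\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_0=\{(0,0)\}$. With $m=2^j$, let $T_{j+1}$ consist of the four translates $T_j+v$ and the three unit edges with midpoints $(m-\frac12,0)$, $(0,m-\frac12)$ and $(m-\frac12,m)$. Then (2) holds. By induction, each vertex is joined to the origin by a path along which both coordinates are nonincreasing, and this gives (1).

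Both $T_j$ and $T_j^*$ are made of vertices and edges of the grid $\frac12\mathbb Z^2$, so for (3) it suffices to show that they are disjoint. Assume this for $j$. Both sets lie in $[0,m-\frac12]^2$, so the translates of $T_j$ miss those of $T_j^*$. The new edges of $T_{j+1}$ lie on lines $x_i\in m\mathbb Z$, which miss the translates of $T_j^*$. By symmetry, the new edges of $T_{j+1}^*$ miss the translates of $T_j$. Two new edges, one from each set, could meet only at a common midpoint. But the midpoints of the new edges of $T_{j+1}^*$ are $(m,2m-\frac12)$, $(2m-\frac12,m)$ and $(m,m-\frac12)$.
\end{proof}

\section{Proof of Theorem \ref{teo1}}

The last assertion follows from Lemma \ref{visible} and Step 1 below, since in that case $R_s=0$. We prove the equivalence in three steps.

\medskip

{\bf STEP 1:} Formula \eqref{F} implies (i) and (ii).

\begin{proof}
Only (ii) needs an argument. Let $u$ separate $A$ and $B$, so that $|u(x)-u(y)|=1$ a.e.\ on $A\times B$. The pairs that are not visible contribute at most $R_s(u)$, which tends to $0$.

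For the visible ones, let $m(\xi)$ be the measure of $\{x\in\Omega_\xi:|u(x+\xi)-u(x)|\ge1\}$, and let $g=|\nabla u|\,1_{\{2|\xi||\nabla u|>1\}}$. At almost every point of this set, $|\xi|\int_0^1g(x+\theta\xi)\,d\theta\ge\frac12$. Therefore
$$
m(\xi)\le(2|\xi|)^p\int_{\{2|\xi||\nabla u|>1\}}|\nabla u|^p=o(|\xi|^p)\qquad\text{as }\xi\to0.
$$
It follows that $(1-s)\int_{|\xi|<1}m(\xi)|\xi|^{-n-sp}\,d\xi\to0$. The range $|\xi|\ge1$ is covered by \eqref{tail}.
\end{proof}

{\bf STEP 2:} Condition (i) implies \eqref{unif}.

\begin{proof}
For integers $m\ge2$, consider the set of all $f\in W^{1,p}(\Omega)$ such that $E_s(f)\le m$ for every $s\ge1-\frac1m$. These sets are convex and symmetric, and they are closed by Fatou's lemma. By (i) they cover $W^{1,p}(\Omega)$. By Baire's theorem, one of them contains a ball centered at $0$.
\end{proof}

{\bf STEP 3:} Conditions (i) and (ii) imply \eqref{F}.

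\begin{proof}
By Step 2 and Lemma \ref{BV}, it suffices to show that $\mathcal R(f)=0$ for bounded nonnegative $f\in W^{1,p}(\Omega)$, because such functions span a dense subspace. Put
$$
g_\varepsilon=\varepsilon\,(e^{if/\varepsilon}-1).
$$
Then $|\nabla g_\varepsilon|=|\nabla f|$ and $|g_\varepsilon|\le\min\{2\varepsilon,f\}$, so $\|g_\varepsilon\|_p\to0$ as $\varepsilon\to0$. For $\psi\in C_c^\infty(\Omega)$ we have $\mathcal R(\psi g_\varepsilon)=0$. Applying \eqref{unif} to real and imaginary parts, we obtain
$$
\limsup_{\varepsilon\to0}\mathcal R(g_\varepsilon)\le C\limsup_{\varepsilon\to0}\|(1-\psi)g_\varepsilon\|_{W^{1,p}}\le C\|(1-\psi)\nabla f\|_p.
$$
Since $\psi$ is arbitrary, $\mathcal R(g_\varepsilon)\to0$.

Fix $\varepsilon>0$. If $|f(x)-f(y)|\le2\varepsilon$, then $|f(x)-f(y)|\le2|g_\varepsilon(x)-g_\varepsilon(y)|$. Every other pair belongs to $A_j\times B_j$ or to $B_j\times A_j$ for some integer $0\le j\le\|f\|_\infty/\varepsilon$, where
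$$
A_j=\{f\ge(j+1)\varepsilon\},\qquad B_j=\{f\le j\varepsilon\}.
$$
These two sets are separated by $\min\{(f/\varepsilon-j)_+,1\}$. As $f$ is bounded, (ii) shows that the contribution of these pairs to $R_s(f)$ tends to $0$. Hence $\mathcal R(f)\le2\mathcal R(g_\varepsilon)$, and we let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{teo2}}

For $k\ge10$ let $r_k=2^{-k}$ and $z_k=k^{-1}e_1$, and set
$$
\Omega_0=(-1,1)^{n-1}\times(-1,0),\qquad Q=(-1,1)^{n-1}\times(1,2).
$$
The $k$-th room is $Q_k=z_k+r_kQ$, and the $k$-th passage is
$$
P_k=z_k+r_k\big((-r_k,r_k)^{n-1}\times[0,1]\big).
$$
Let $Z_k=P_k\cup Q_k$ and $\Omega=\Omega_0\cup\bigcup_kZ_k$. Note that $\dist(Z_k,Z_l)\ge ck^{-2}$ for $l\ne k$. The set $\Omega$ is a bounded domain, and its boundary is a Jordan curve when $n=2$.

Given a bounded sequence $a_k\ge0$, let $f=\sum_kf_k$, where
$$
f_k=(a_kr_k^{p-n})^{1/p}\min\{x_n/r_k,1\}\quad\text{on }Z_k,\qquad f_k=0\quad\text{elsewhere}.
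$$
Each $f_k$ is Lipschitz, $\|f_k\|_p^p\le Cr_k^p$ and $\|\nabla f_k\|_p^p=a_k(2r_k)^{n-1}$. Thus $f\in W^{1,p}(\Omega)$.

\medskip

{\bf STEP 1:} There is a constant $I=I(n,p)>0$ such that, as $s\nearrow1$,
\begin{equation}\label{asym}
E_s(f)=K\|\nabla f\|_p^p+I\,(1-s)\sum_ka_k2^{-k(1-s)p}+o(1).
\end{equation}

\begin{proof}
Three kinds of pairs contribute to $E_s(f)$.

First, the pairs with points in two different sets $Z_k$ contribute at most
$$
C(1-s)\sum_kk^{2(n+p)}\|f_k\|_p^p=O(1-s).
$$

Second, consider the pairs in $\Omega_0\cup Z_k$ with at least one point in $P_k$. They contribute at most
$$
2a_kr_k^{p-n}|P_k|\,(1-s)\int_{\R^n}\frac{\min\{|\xi|/r_k,1\}^p}{|\xi|^{n+sp}}\,d\xi\le Cr_k^{n-1}.
$$
For fixed $k$, their contribution differs from $E_s(f_k)$ by $O(1-s)$. So it tends to $K\|\nabla f_k\|_p^p$, by Lemma \ref{visible} and \eqref{lip}. By dominated convergence, the sum over $k$ tends to $K\|\nabla f\|_p^p$.

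Third, the pairs with one point in $Q_k$ and the other in $\Omega_0$ contribute $(1-s)a_kr_k^{(1-s)p}I_k(s)$, where
$$
I_k(s)=2\int_Q\int_{(\Omega_0-z_k)/r_k}\Big(\frac{\delta(z_k+r_kx,z_k+r_ky)}{r_k}\Big)^{-n-sp}dy\,dx.
$$
Every curve from $Q_k$ to $\Omega_0$ crosses $P_k$. Hence the quotient in parentheses is at least $1$, and equals $|x-e_n|+1+|y|+O(r_k)$ uniformly in $x$ and $y$. It follows that $I_k(s)$ is bounded and that, as $k\to\infty$ and $s\nearrow1$,
$$
I_k(s)\to I:=2\int_Q\int_{\{y_n<0\}}(|x-e_n|+1+|y|)^{-n-p}\,dy\,dx.
$$
The weights $(1-s)2^{-k(1-s)p}$ have bounded sum, and each of them tends to $0$. This proves \eqref{asym}.
\end{proof}

{\bf STEP 2:} The sequence $(a_k)$ can be chosen so that $f$ has the required properties.

\begin{proof}
The sum of the weights above tends to $1/(p\log2)$. Choose inductively $s_j\nearrow1$ and $10=k_1<k_2<\cdots$ so that, for $s=s_j$, the weights with $k\notin[k_j,k_{j+1})$ add up to less than $1/j$. On these blocks let $a_k$ take alternately the values
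$$
(\alpha-K)\,\frac{p\log2}{I}\qquad\text{and}\qquad(\beta-K)\,\frac{p\log2}{I}.
$$
Then the middle term of \eqref{asym} has lower limit $\alpha-K$ and upper limit $\beta-K$. Changing finitely many $a_k$ does not affect these limits, and it allows us to arrange that $\|\nabla f\|_p^p=\sum a_k(2r_k)^{n-1}=1$.
\end{proof}

\section{Proof of Theorem \ref{teo3}}

Write $N=n-1$. Steps 1--3 prove the positive assertions, and Steps 4--6 construct the counterexamples.

\medskip

{\bf STEP 1:} Let $G=\{x_n<\varphi(x')\}$, where $\varphi:\R^N\to\R$ has modulus of continuity $C\omega$. Let $\rho$ be the Euclidean or the geodesic distance of $G$. For $f\in C_c^\infty(\R^n)$ and $t_k=2^{-k}$, put
$$
\mathcal E_k=t_k^{-n-p}\iint_{\{(x,y)\in G\times G:\ \rho(x,y)<t_k\}}|f(x)-f(y)|^p\,dy\,dx.
$$
For the positive assertions it suffices to find $k_0$ and $C$, independent of $f$, and numbers $b_k\ge0$ such that, for $k\ge k_0$,
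\begin{equation}\label{key}
\mathcal E_k\le C\|\nabla f\|_{L^p(G)}^p+Ck\,b_k,\qquad\sum_{k\ge k_0}b_k\le C\|\nabla f\|_{L^p(G)}^p.
\end{equation}

\begin{proof}
By Lemma \ref{alt}, we need only prove \eqref{unif} for $f\in C_c^\infty(\R^n)$. Since $\rho_\tau\ge\rho_\infty$, in case (a) we may take $\tau=\infty$.

Cover $\partial\Omega$ by finitely many balls $B(z_i,a_i)$ such that $\Omega$ coincides in $B(z_i,2a_i)$ with a rotated copy of a set $G$ as above. The local graph functions can be extended to $\R^N$ with the same modulus, because $\omega$ is subadditive. By a partition of unity we may assume that $f$ is supported in one of the balls $B(z_i,a_i)$, or in a fixed compact subset of $\Omega$. The second case follows from Lemma \ref{visible} and \eqref{tail}.

In the first case, a curve of length less than $a_i$ that starts in the support of $f$ stays in $B(z_i,2a_i)$. Using \eqref{tail} for $\rho\ge\min\{a_i,t_{k_0}\}$, we get
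$$
E_s(f)\le C\|f\|_p^p+C(1-s)\sum_{k\ge k_0}2^{-k(1-s)p}\,\mathcal E_k.
$$
Both $(1-s)\sum_k2^{-k(1-s)p}$ and $(1-s)k\,2^{-k(1-s)p}$ are bounded, uniformly in $s$ and $k$. So \eqref{key} implies \eqref{unif}.
\end{proof}

In the next two steps, $h(x)=\varphi(x')-x_n$ denotes the depth of $x$, norms are taken in $G$, and $k_0$ is large. We drop the index $k$ from $t_k$, $H_k$ and $r_k$ when it is fixed. All the sequences $H_k$ used there satisfy $H_{k+1}\le\frac34H_k$.

\medskip

{\bf STEP 2:} Estimate \eqref{key} holds in case (a) if $\omega=O(\Phi)$.

\begin{proof}
Let $H_k=Ak^{1/p}t_k$, with $A$ so large that $|h(x)-h(y)|\le H_k$ whenever $|x-y|<t_k$. By \eqref{seg}, the visible pairs contribute at most $C\|\nabla f\|_p^p$ to $\mathcal E_k$.

If $x,y\in G$, $|x-y|<t$ and $[x,y]\not\subset G$, then $h(x),h(y)\le H$, and the pair $(x-He_n,y-He_n)$ is visible. The triangle inequality and \eqref{seg} therefore give
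$$
\mathcal E_k\le C\|\nabla f\|_p^p+Ct^{-p}\int_{\{0<h\le H\}}|f(x)-f(x-He_n)|^p\,dx.
$$
On vertical lines we apply Hardy's inequality
$$
\int_0^\infty\Big(\int_u^\infty g\Big)^pdu\le p^p\int_0^\infty u^pg(u)^p\,du,\qquad g\ge0.
$$
It bounds the last term by $Ct^{-p}\int_{\{0<h<2H\}}h^p|\nabla f|^p=Ck\,b_k$, where
$$
b_k=\int_{\{0<h<2H_k\}}(h/H_k)^p\,|\nabla f|^p.
$$
Summing a geometric series at each point, we obtain $\sum b_k\le C\|\nabla f\|_p^p$.
\end{proof}

{\bf STEP 3:} Estimate \eqref{key} holds for $\rho=\delta$ if $n=2$, and in cases (b) and (c) if $\omega=O(\Phi)$.

\begin{proof}
For $|x'-y'|<t$, let $\Lambda=\Lambda(x',y')$ be the supremum of $\min_\gamma\varphi$ over all curves $\gamma$ in $\R^N$ of length less than $t$ that join $x'$ to $y'$. This function is symmetric and lower semicontinuous, and $\Lambda\le\varphi(x')$. Put $g(\lambda)=f(x',\lambda)-f(y',\lambda)$.

Suppose that $\delta(x,y)<t$, and let $\lambda=x_n-t$. Projecting a curve of length less than $t$ from $x$ to $y$, we see that $\lambda<\Lambda$. Also $0<y_n-\lambda<2t$, so
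$$
|f(x)-f(y)|\le|g(\lambda)|+\int_0^{2t}\big(|\partial_nf(x-ue_n)|+|\partial_nf(y-ue_n)|\big)\,du.
$$
Integrating, we get
\begin{equation}\label{hor}
\mathcal E_k\le C\|\nabla f\|_p^p+Ct^{-N-p}\iint_{|x'-y'|<t}\int_{-\infty}^\Lambda|g(\lambda)|^p\,d\lambda\,dy'\,dx'.
\end{equation}
If $n=2$, apply Lemma \ref{chain} with $N=1$ and $r=0$ in each section $U_\lambda=\{\varphi>\lambda\}$. This gives $\mathcal E_k\le C\|\nabla f\|_p^p$, for any $\omega$.

Now let $n\ge3$, and set
$$
r_k=k^{-\frac1{n-2}}t_k,\qquad
H_k=\begin{cases}Ak^{1/p}\,t_k&\text{if }p>1,\\ A\,(k/\log k)\,t_k&\text{if }p=1.\end{cases}
$$
Since $\omega=O(\Phi)$, we can choose $A\ge1$ so that $|\varphi(x')-\varphi(y')|\le H_k$ whenever $|x'-y'|\le r_k$. For $x\in G$ let $D(x)=\dist(x',\R^N\setminus U_{x_n})$.

If $\lambda<\Lambda-H$, then $x'$ and $y'$ are joined by a curve of length less than $t$ on which $\varphi>\lambda+H$. This curve stays at distance at least $r$ from $\R^N\setminus U_\lambda$. By Lemma \ref{chain}, the part of the last term of \eqref{hor} with $\lambda<\Lambda-H$ is at most $C\|\nabla f\|_p^p+Ck\,b_k'$, where
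$$
b_k'=\int_{\{D\ge r_k/C\}}(r_k/D)^{n-2}\,|\nabla f|^p.
$$
Since $r_{k+1}\le r_k/2$, we have $\sum b_k'\le C\|\nabla f\|_p^p$.

For $\Lambda-H<\lambda<\Lambda$ we write
$$
|g(\lambda)|\le|g(\lambda-H)|+w(x',\lambda)+w(y',\lambda),\qquad w(z,\lambda)=\int_{\lambda-H}^\lambda|\partial_nf(z,\mu)|\,d\mu.
$$
The term $g(\lambda-H)$ has just been estimated. By symmetry, it remains to show that
$$
W_k:=t^{-N-p}\iint_{|x'-y'|<t}\int_{\Lambda-H}^\Lambda w(x',\lambda)^p\,d\lambda\,dy'\,dx'\le Ck\,b_k'',
$$
with $\sum b_k''\le C\|\nabla f\|_p^p$.

\emph{The case $p>1$.} Let $F_{x'}$ be the decreasing rearrangement of $|\partial_nf(x',\cdot)|$ on $(-\infty,\varphi(x'))$, and let $\bar F_{x'}(u)=\frac1u\int_0^uF_{x'}$. Then $w(x',\lambda)\le H\bar F_{x'}(H)$. Since $(H/t)^p=A^pk$, we may take
$$
b_k''=\int_{\R^N}H_k\,\bar F_{x'}(H_k)^p\,dx'.
$$
The function $\bar F_{x'}$ is nonincreasing and $H_k\le4(H_k-H_{k+1})$. By Hardy's inequality for averages,
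$$
\sum_kH_k\,\bar F_{x'}(H_k)^p\le4\int_0^\infty\bar F_{x'}^{\,p}\le4\Big(\frac p{p-1}\Big)^p\int_0^\infty F_{x'}^{\,p}.
$$
Integration in $x'$ gives the claim.

\emph{The case $p=1$.} By Fubini's theorem,
$$
\int_{\Lambda-H}^\Lambda w(x',\lambda)\,d\lambda\le\int_{\Lambda-2H}^\Lambda\min\{\Lambda-\mu,H\}\,|\partial_nf(x',\mu)|\,d\mu.
$$
Taking for $\gamma$ the segment $[x',y']$, we see that $\Lambda\ge\varphi(x')-C\Phi(t)$. Thus $\Lambda-\mu\le h(x',\mu)\le Ck^2t$ in the last integral, and we may take
$$
b_k''=\frac1{\log k}\int_{\{0<h\le Ck^2t_k\}}\min\{h/H_k,1\}\,|\nabla f|.
$$
Fix a value of $h$ and sum the weights over $k$. The indices with $H_k\ge h$ give a geometric series with sum at most $4$. The other indices that occur satisfy $2^{-k}<h\le Ck^22^{-k}$. If $k_*$ is the largest of them, they all lie in $[k_*-C\log k_*,k_*]$, so the sum of $1/\log k$ over them is bounded. This proves the claim.
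\end{proof}

{\bf STEP 4:} Suppose that $\omega\ne O(\Phi)$. We reduce the construction of a counterexample to a construction at a single scale.

\medskip

Take a sequence of values $t\to0$ along which $\omega(t)/\Phi(t)\to\infty$, and write
$$
H=\omega(t),\qquad M=H/t,\qquad s=1-1/|\log t|.
$$
Thus $H\to0$ and $M\to\infty$. By concavity, $\min\{Mr,H\}\le\omega(r)$ for all $r$. So every $M$-Lipschitz function with values in $[0,H]$ has modulus of continuity $\omega$.

For each small $t$ in the sequence we will define such a function $\varphi_t$ on $\R^N$, with support of diameter at most $CH$. After passing to a subsequence and translating, the supports are disjoint subsets of $(-\frac12,\frac12)^N$. Then $\varphi=\sup_t\varphi_t$ has modulus $\omega$, and
$$
\Omega=\{x:\ x'\in(-1,1)^N,\ -1<x_n<\varphi(x')\}
$$
is a bounded domain of class $C^\omega$.

Let $\Omega^t=\{x:0<x_n<\varphi_t(x')\}$. A Lipschitz function on $\R^n$ that vanishes for $x_n\le0$, restricted to $\Omega^t$ and extended by zero to $\Omega$, belongs to $W^{1,p}(\Omega)$. We will find functions $u=u_t$ of this kind such that
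\begin{equation}\label{goal}
E_s(u)/\|u\|_{W^{1,p}}^p\to\infty\qquad\text{as }t\to0.
\end{equation}
Lemma \ref{alt} then yields \eqref{bad}. We will use that, with our choice of $s$,
\begin{equation}\label{kernel}
(1-s)\,\rho^{-n-sp}\ge\frac{c\,r^{-n-p}}{|\log t|}\qquad\text{if }\rho\le Cr\text{ and }t\le r\le1.
\end{equation}
In the last two steps we work in the coordinates used before the translation.

\medskip

{\bf STEP 5:} We obtain \eqref{goal} in cases (a) and (b).

\begin{proof}
Fix $\varepsilon\in(0,\frac18)$, and in case (a) require also that $1+6\varepsilon<\tau(1-\varepsilon)$. Let
$$
r=2t/\varepsilon\quad\text{in case (a)},\qquad r=t\,M^{\frac p{p+n-2}}\quad\text{in case (b)}.
$$
For small $t$ we have $2t/\varepsilon\le r\le H/4$. Let $z=(1+\varepsilon)re_1\in\R^N$, and let $S$ be the union of the closed balls of radius $r$ centered at $z$ and $-z$. In case (b), add to $S$ the segment $[-z,z]$. Define
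$$
\varphi_t=(H-M\dist(\cdot,S))_+,\qquad u=\chi(x_1)\,x_n/H\quad\text{on }\Omega^t,
$$
where $\chi$ is $0$ for $x_1\le-\varepsilon r/2$, is $1$ for $x_1\ge\varepsilon r/2$, and is affine in between.

The set $\Omega^t\cap\{|x_1|<\varepsilon r/2\}$ is empty in case (a). In case (b) it has measure at most $CHrt^{n-2}$, and $Hr^{1-p}t^{n-2}=r^NH^{1-p}$ by the choice of $r$. In both cases,
$$
\|u\|_{W^{1,p}}^p\le Cr^NH^{1-p}.
$$

Consider the pairs $(x,y)$ such that
$$
|x'-z|<\varepsilon r,\qquad\tfrac12H<x_n<\tfrac34H,\qquad|y'+2\varepsilon re_1|<\varepsilon r,\qquad|y_n-x_n|<\varepsilon r.
$$
They form a subset of $\Omega\times\Omega$ of measure $cr^{N+n}H$, on which $u(x)\ge\frac12$ and $u(y)=0$. In case (a), $|x-y|\le(1+6\varepsilon)r$ and $d(x)\ge(1-\varepsilon)r$, so $\rho_\tau(x,y)=|x-y|$. In case (b), moving horizontally above the segment $[-z,z]$ shows that $\delta(x,y)\le(1+6\varepsilon)r$. By \eqref{kernel}, $E_s(u)\ge cr^{N-p}H/|\log t|$. Therefore
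$$
\frac{E_s(u)}{\|u\|_{W^{1,p}}^p}\ge\frac{c\,(H/r)^p}{|\log t|}.
$$
Here $(H/r)^p$ equals $(\varepsilon M/2)^p$ in case (a) and $M^{p(n-2)/(p+n-2)}$ in case (b). In both cases the right-hand side tends to infinity, because $Mt/\Phi(t)\to\infty$.
\end{proof}

{\bf STEP 6:} We obtain \eqref{goal} in case (c).

\begin{proof}
Here $N\ge2$ and $M\log|\log t|/|\log t|^{N/(N-1)}\to\infty$. In particular $M\ge|\log t|$ for small $t$, so
\begin{equation}\label{MlogM}
(M\log M)^{\frac{N-1}N}/|\log t|\to\infty.
\end{equation}
Let $J\approx\log M$ be the largest integer with $20\cdot2^J\le M^{1/N}$, and set
$$
\ell=20t,\qquad L=(M^{N-1}/J)^{1/N},\qquad r_j=2^j\ell,\qquad H_j=Lr_j\qquad(1\le j\le J).
$$
Then $r_j\le H_j\le H$. With the trees of Lemma \ref{trees}, let
$$
S=\ell\,(T_J\times[0,2^J]^{N-2}),\qquad S^*=\ell\,(T_J^*\times[0,2^J]^{N-2}),
$$
so that $\dist(S,S^*)\ge10t$.

Partition $[0,r_J)^N$ into half-open cubes of side $r_j$, and call this family $\mathcal Q_j$. Let $v=\frac\ell2(e_1+e_2)$. For $Q\in\mathcal Q_j$ with lowest corner $z_Q$, the segment $\sigma_Q=[z_Q,z_Q+v]$ joins $S$ to $S^*$. Let $\varphi_t$ be the maximum of the functions
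$$
\min\big\{H,(2H-M\dist(\cdot,S\cup S^*))_+\big\}\qquad\text{and}\qquad(H_j-M\dist(\cdot,\sigma_Q))_+,
$$
where $1\le j\le J$ and $Q\in\mathcal Q_j$. Take a $\frac1t$-Lipschitz function $\chi:\R^N\to[0,1]$ that equals $1$ where $\dist(\cdot,S)\le2t$ and $0$ where $\dist(\cdot,S)\ge3t$. Define
$$
u=\chi(x')\min\{2x_n/H_1,1\}\quad\text{on }\Omega^t.
$$

Clearly $\|u\|_1+\|\partial_nu\|_1\le Cr_J^N$. The first function in the definition of $\varphi_t$ vanishes on the support of $\nabla\chi$. The region between height $0$ and the graph of the function associated with $\sigma_Q$ has measure at most $CtH_j(H_j/M)^{N-1}$. Hence the horizontal gradient of $u$ has $L^1$ norm at most
$$
C\sum_{j=1}^J(r_J/r_j)^NH_j^NM^{1-N}=CJr_J^NL^NM^{1-N}=Cr_J^N.
$$
Thus $\|u\|_{W^{1,1}}\le Cr_J^N$.

For $Q\in\mathcal Q_j$, let $A_Q$ be the union of the balls of radius $t$ centered at the points of $\ell\mathbb Z^N\cap Q$. Its measure is $cr_j^N$, and $\varphi_t=H$ on $A_Q$ and on $A_Q+v$. By Lemma \ref{trees}, any $x'\in A_Q$ and $y'\in A_Q+v$ are joined by a curve of length at most $Cr_j$ on which $\varphi_t\ge H_j$. This curve goes from $x'$ to $S$, along $S$ to $z_Q$, across $\sigma_Q$, and along $S^*$ to the center of the ball containing $y'$. Consequently, the pairs with
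$$
x'\in A_Q,\qquad y'\in A_Q+v,\qquad\tfrac12H_j<x_n<H_j,\qquad x_n-r_j<y_n<x_n
$$
satisfy $\delta(x,y)\le Cr_j$, $u(x)=1$ and $u(y)=0$. They form a set of measure $cr_j^{N+n}H_j$, and these sets are disjoint for different choices of $j$ and $Q$. By \eqref{kernel},
$$
E_s(u)\ge\frac c{|\log t|}\sum_{j=1}^J(r_J/r_j)^N\,r_j^{N-1}H_j=\frac{c\,JL\,r_J^N}{|\log t|}.
$$
Since $JL=(JM)^{(N-1)/N}$, \eqref{goal} follows from \eqref{MlogM}. This completes the proof of Theorem \ref{teo3}.
\end{proof}

\begin{remark}\label{cusp}
Let $p>1$, $\Phi(t)=t|\log t|^{1/p}$ and
$$
\Omega=\{x\in\R^2:\ |x_1|<\tfrac1{10},\ -1<x_2<\Phi(|x_1|)\}.
$$
The function $\Phi$ is increasing and concave on $[0,\frac1{10}]$, so \eqref{BBM} holds in $\Omega$ by Theorem \ref{teo3}{\rm(a)}. Each half $\Omega\cap\{\pm x_1>0\}$ is a Lipschitz domain, so $|\Omega\cap B(x,r)|\ge cr^2$ for $x\in\Omega$ and $r\le1$.

However, $\Omega$ is not a $W^{1,p}$-extension domain. For small $r$, take a standard cutoff function that equals $1$ on $B((0,r),r/4)$ and is supported in $B((0,r),r/2)$. Let $u$ be its product with $1_{\{x_1>0\}}$. Then $\|u\|_{W^{1,p}(\Omega)}^p\le Cr^{2-p}$. At each height within $r/8$ of $r$, any extension $\tilde u$ must pass from $0$ to $1$ across a gap of width at most $2\Phi^{-1}(2r)=o(r)$. Hence $\|\nabla\tilde u\|_p^p\ge cr\,\Phi^{-1}(2r)^{1-p}$, which is not $O(r^{2-p})$.

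This contradicts the implication $(5)\Rightarrow(1)$ of \cite[Theorem 1.1]{MM}. The gap appears to be in the estimate of $I_2$ in the proof of \cite[Theorem 1.2]{MM}, where $|y-z|$ is bounded above by $t$ on the region $|y-z|\ge t$.
\end{remark}

\end{document}
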